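\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,hyperref}

\newcommand\+{\dagger}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\up{\uparrow}
\newcommand\down{\downarrow}
\renewcommand\k{{\bm{k}}}
\newcommand\eps{\epsilon}
\newcommand\TK{T_\mathrm{K}}
\newcommand\ZK{Z_\mathrm{K}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\G{\mathcal{G}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Gp{G_\mathrm{p}}

\begin{document}

\title{Finite-temperature Friedel sum rule and exact pulsed conductance\\ of the orbital Kondo effect with ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Friedel sum rule determines the conductance of a Kondo impurity from its thermodynamics, but only at zero temperature. Here we derive a sum rule valid at every temperature $T$. The one-particle scattering amplitude at the imaginary energy $i\pi T$ equals the factor acquired by the impurity partition function when the chemical potential of that channel is continued by $2\pi iT$. We then show that this amplitude is measured by spin-space transport of ultracold atoms if the bias pulse rises at the rate $2\pi T$. For a narrow resonance, the resulting conductance is exactly $\sum_m\<\sin^2\pi x_m\>/h$, where $x_m$ is the occupation of orbital $m$ averaged over imaginary time. In the Kondo limit, the known exact free energy thus yields its entire universal crossover, from logarithmic growth to saturation, for any degeneracy and level splitting. The same thermodynamic data also bound the steady-state conductance from both sides.
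\end{abstract}

\maketitle

\section{Introduction}
The Anderson impurity model and its Kondo limit are among the few strongly correlated systems whose thermodynamics is known exactly at all temperatures~\cite{Andrei:1983,Tsvelick:1983,Bazhanov:2003}. Their transport is in a different position. At zero temperature, the Friedel sum rule~\cite{Friedel:1952,Langreth:1966} gives the conductance as $\sum_m\sin^2(\pi\<n_m\>)/h$ in terms of the orbital occupations. At finite temperature, inelastic scattering invalidates this formula. One then relies on Fermi-liquid expansions~\cite{Mora:2009}, on numerical methods~\cite{Costi:1994,Paris:2026}, or on the Bethe ansatz supplemented by an approximation for scattering away from the Fermi surface~\cite{Konik:2002}.

Ultracold atoms offer a new setting for this problem. Building on Refs.~\cite{Knap:2012,Nishida:2013}, Nishida proposed to detect the orbital Kondo effect through a current flowing between two spin superposition states~\cite{Nishida:2016}. The conductance was computed there within the noncrossing approximation, and its universal curve was fitted to an empirical form. Transport in spin space has since been developed further~\cite{You:2019,Nakada:2020} and observed for an atomic point contact~\cite{Ono:2021}.

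In this paper, we show that the same system has a conductance which can be obtained exactly throughout the Kondo crossover. It describes the response to an exponentially rising bias, which is easy to apply because the thermal time scale of an atomic gas is long. Our central result is the sum rule (\ref{eq:sum-rule}), which holds for the microscopic Hamiltonian and requires neither integrability nor a Fermi liquid. It leads to the conductance formulas (\ref{eq:admittance}) and (\ref{eq:friedel}), to the bound (\ref{eq:dc-bound}) on the steady-state conductance, and to the universal function (\ref{eq:kondo}).

Several earlier ideas are close to ours. At conformal fixed points, Affleck and Ludwig expressed the one-particle amplitude as a ratio of boundary-state overlaps~\cite{Affleck:1993}, and expectation values of Kondo line defects in primary states were studied in Ref.~\cite{Gaiotto:2021}. Steady currents have been related to partition functions at imaginary voltage, which must then be continued back to real voltage~\cite{Fendley:1996,Skorik:1998}. The lowest Matsubara frequency is known to be special in Fermi liquids~\cite{Chubukov:2012}, and Matsubara self-energies have been related to partition function zeros~\cite{Shastry:2025}. To our knowledge, neither the sum rule below nor its realization as a real-time transport coefficient has been given before.

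\section{Setup and pulsed protocol}
We adopt the system of Ref.~\cite{Nishida:2016} and set $\hbar=k_\mathrm{B}=1$, while writing $h=2\pi$ in conductances. Two components of fermions with $\eps_\k=\k^2/(2M)$ surround a confined impurity atom. An $\up$ fermion binds to the impurity in one of $N=2\ell+1$ molecular orbitals, so that
\begin{align}\label{eq:H}
 H &= \sum_{\sigma=\up,\down}\int_\k\eps_\k\,\psi_\sigma^\+(\k)\psi_\sigma(\k)
 + \sum_m\delta_mn_m \notag\\
 &\quad + \sum_m\int_\k\left[V_m(\k)\psi_\up^\+(\k)d_m + \text{H.c.}\right]
\end{align}
with $\int_\k=\int\!d\k/(2\pi)^3$. Here the fermionic operator $d_m$ converts the molecule in orbital $m$ into the bare impurity, and $n_m=d_m^\+d_m$ obeys $\sum_mn_m\leq1$. The coupling $V_m(\k)=v_m|\k|^\ell Y_\ell^m(\hat\k)e^{-\k^2/(2\Lambda^2)}$ defines the width
\begin{align}\label{eq:width}
 \gamma_m(\eps) &= \pi\int_\k|V_m(\k)|^2\delta(\eps-\eps_\k) \notag\\
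 &= \frac{Mv_m^2}{8\pi^2}(2M\eps)^{\ell+1/2}e^{-2M\eps/\Lambda^2},
\end{align}
which is analytic for $\Re\eps>0$. No symmetry among the orbitals is assumed.

The two leads are the states $|\pm\>=(|\!\up\>\pm|\!\down\>)/\sqrt2$. Their numbers satisfy $N_+-N_-=S^++S^-$, where $S^-=(S^+)^\+=\int_\k\psi_\down^\+\psi_\up$. Instead of preparing a population imbalance as in Ref.~\cite{Nishida:2016}, we bias the leads dynamically in the following three steps.

(i) Preparation: With the resonance on, the gas is brought to equilibrium at a temperature $T=1/\beta$ and a chemical potential $\mu>0$ common to both components.

(ii) Transport: A resonant field couples the two components with a Rabi frequency $\Delta\mu(t)$. In the rotating frame it adds
\begin{align}
 H_\mathrm{bias} = \frac{\Delta\mu(t)}{2}(N_+-N_-),
\end{align}
which is precisely a voltage between the leads. We choose $\Delta\mu(t)=s\theta e^{st}$ for $t<0$, where $\theta\ll1$ is the pulse area.

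(iii) Measurement: At $t=0$, a fast $\pi/2$ pulse maps $|+\>$ or $|-\>$, depending on its phase, onto $|\!\down\>$. The $\down$ atoms do not interact with the impurity and can be counted afterward. This gives the transferred number $\<N_--N_+\>/2$, which is the real part of $\Q=-\<S^-\>$. Shifting the phase of the readout pulse by $\pi/2$ gives the imaginary part.

Linear response defines the admittance $Y(s)$ through $d\Q/dt=Y(s)\Delta\mu(t)$, so that $\Q(0)=Y(s)\theta$. Its slow limit $G=\Re Y(0^+)$ is the steady-state conductance studied in Ref.~\cite{Nishida:2016}. Our interest is in the pulsed conductance
\begin{align}
 \Gp = \Re Y(2\pi T),
\end{align}
for which the rise time is about $24\,\mu$s at $T=50$\,nK. Pulse shaping is not essential. If a constant bias is switched on at $t=0$, then $Y(s)=(s^2/\Delta\mu)\int_0^\infty\!dt\,e^{-st}\Q(t)$, and one time trace provides both $G$ and $\Gp$.

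\section{Sum rule at finite temperature}
The Hamiltonian (\ref{eq:H}) conserves, for each $m$, the number of $\up$ atoms in the partial wave $(\ell,m)$ plus $n_m$. We assign a chemical potential $\mu_m$ to this number. Let $Z$ be the grand partition function divided by that of the free gas, with the infinite-volume limit taken at real $\mu_m$. We also introduce $\G_m(\tau)=-\<T_\tau d_m(\tau)d_m^\+(0)\>$ and its Fourier components at $\omega_n=(2n+1)\pi T$.

We shall prove that $Z$ is analytic for $\Re\mu_m>0$ and that
\begin{align}\label{eq:sum-rule}
 w_m &\equiv \frac{Z(\mu_m=\mu+2\pi iT)}{Z(\mu_m=\mu)} \notag\\
 &= 1-2i\gamma_m(\mu+i\pi T)\,\G_m(i\pi T),
\end{align}
where all other chemical potentials are kept at $\mu$. The first line is fixed by the equation of state. The second line is the retarded scattering amplitude $S_m(z)=1-2i\gamma_m(\mu+z)\G_m(z)$ at $z=i\pi T$. The order of limits matters, because in a finite box the ratio would simply be one.

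Our starting point is the standard hybridization expansion~\cite{Haldane:1978,Werner:2006},
\begin{align}\label{eq:Z}
 Z &= \Tr\bigl[e^{-\beta K}T_\tau e^{-A}\bigr], \notag\\
 A &= \sum_m\int_0^\beta\!d\tau d\tau'\,d_m^\+(\tau)\Delta_m(\tau-\tau')d_m(\tau').
\end{align}
The trace runs over the $N+1$ impurity states, and the operators evolve with $K=\sum_m(\delta_m-\mu_m)n_m$. The kernel is antiperiodic and given for $0<\tau<\beta$ by
\begin{align}\label{eq:kernel}
 \Delta_m(\tau;\mu_m) = -\int_0^\infty\!\frac{d\eps}{\pi}\,
 \frac{\gamma_m(\eps)\,e^{-(\eps-\mu_m)\tau}}{1+e^{-\beta(\eps-\mu_m)}}.
\end{align}

The integrand has poles at $\eps=\mu_m+i\omega_n$. For complex $\mu_m$, we therefore take a contour that runs straight from $0$ to $\mu_m$ and then horizontally to infinity. It avoids all poles and stays where $\gamma_m$ is analytic. Hence $\Delta_m$ is analytic for $\Re\mu_m>0$, and on compact sets $|\Delta_m|\leq C$ uniformly in $\tau$.

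The term of Eq.~(\ref{eq:Z}) with $k_m$ pairs of operators in each orbital contains a $k_m\times k_m$ determinant of kernels and a factor $1/(k_m!)^2$ for every $m$. By Hadamard's inequality, it is bounded by a constant times $\prod_m(\beta^2C\sqrt{k_m})^{k_m}/(k_m!)^2$. The series thus converges absolutely and locally uniformly, which proves the analyticity of $Z$.

We now move $\mu_m$ to $\mu+2\pi iT$. The denominator in Eq.~(\ref{eq:kernel}) returns to its original form, and the numerator gains a factor $e^{2\pi iT\tau}$. Pushing the contour back to the real axis crosses only the pole at $\eps=\mu+i\pi T$, where the inverse denominator has residue $T$. Consequently,
\begin{align}\label{eq:shift}
 &\Delta_m(\tau;\mu+2\pi iT) \notag\\
 &= e^{2\pi iT\tau}\left[\Delta_m(\tau;\mu)
 + 2iT\gamma_m(\mu+i\pi T)\,e^{-i\pi T\tau}\right].
\end{align}

At the same time, $K$ changes by $-2\pi iTn_m$. This leaves $e^{-\beta K}$ and the operators of the other orbitals unchanged. It multiplies $d_m(\tau')$ by $e^{2\pi iT\tau'}$ and $d_m^\+(\tau)$ by $e^{-2\pi iT\tau}$, and these phases cancel the prefactor of Eq.~(\ref{eq:shift}) in $A$. The whole effect of the continuation is therefore
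\begin{align}
 A \to A + 2i\gamma_m(\mu+i\pi T)\,\bar\eta\eta,
\end{align}
where
\begin{align}
 \eta &= \sqrt{T}\int_0^\beta\!d\tau\,e^{i\pi T\tau}d_m(\tau), \notag\\
 \bar\eta &= \sqrt{T}\int_0^\beta\!d\tau\,e^{-i\pi T\tau}d_m^\+(\tau).
\end{align}
Fermionic operators anticommute under time ordering, so that $\eta^2=0$ there and the exponential of the added term terminates at first order. Since $\<T_\tau\bar\eta\eta\>=\G_m(i\pi T)$, Eq.~(\ref{eq:sum-rule}) follows.

The proof uses only the separate conservation of each channel and the analyticity and decay of $\gamma_m$. It therefore also covers impurities with finite repulsion.

As a check, consider a single level at an energy $\xi$ from the Fermi surface with constant width $\gamma$. Its partition function is proportional to $e^{-\beta\xi/2}/[\Gamma(\frac12+\frac{\gamma+i\xi}{2\pi T})\Gamma(\frac12+\frac{\gamma-i\xi}{2\pi T})]$. The shift $\xi\to\xi-2\pi iT$ multiplies it by $(\pi T-\gamma+i\xi)/(\pi T+\gamma+i\xi)$, which is indeed $1-2i\gamma/(i\pi T-\xi+i\gamma)$.

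\section{Conductance and the Kondo crossover}
We now connect $w_m$ with the proposed measurement. The rate $s=2\pi T$ is a bosonic Matsubara frequency. The Kubo formula can thus be evaluated in imaginary time without any further continuation:
\begin{align}
 Y(2\pi T) = \pi T\int_0^\beta\!d\tau\,e^{2\pi iT\tau}\<S^-(\tau)S^+(0)\>.
\end{align}
Because the $\down$ atoms are free, this correlator factorizes exactly into the two one-particle propagators.

With $g_\k(z)=1/(z+\mu-\eps_\k)$, the diagonal part of the $\up$ propagator is the free term plus $g_\k^2\sum_m|V_m|^2\G_m$. The free term does not contribute at nonzero frequency, so that
\begin{align}
 Y(2\pi T) &= -\pi T^2\sum_{m,n}\G_m(i\omega_n) \notag\\
 &\quad\times\int_\k|V_m|^2g_\k(i\omega_n)^2g_\k(i\omega_{n-1}).
\end{align}
Partial fractions reduce the integral to the function $D_m(z)=\int_\k|V_m|^2g_\k(z)$ and give
\begin{align}\label{eq:kubo}
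 Y(2\pi T) &= \frac1{2h}\sum_{m,n}\G_m(i\omega_n)\bigl[D_m(i\omega_{n-1}) \notag\\
 &\qquad -D_m(i\omega_n)+2\pi iTD_m'(i\omega_n)\bigr].
\end{align}
This is the imaginary-frequency counterpart of the known relation between ac conductance and the impurity spectrum~\cite{Sindel:2005}.

For $n\neq0$, the bracket is the remainder of a first-order Taylor expansion. For $n=0$, its two arguments lie on opposite sides of the real axis. There we write $D_m(-i\pi T)=D_m^+(-i\pi T)+2i\gamma_m(\mu-i\pi T)$, where $D_m^+$ is continued from the upper half plane. The bracket becomes $2i\gamma_m(\mu-i\pi T)$ plus another Taylor remainder, and the sum rule (\ref{eq:sum-rule}) yields
\begin{align}\label{eq:admittance}
 Y(2\pi T) = \frac{e^{-2i\alpha}}{2h}\sum_m(1-w_m) + R.
\end{align}
The phase $\alpha=\arg\gamma_m(\mu+i\pi T)$ is known from Eq.~(\ref{eq:width}) and does not depend on $m$. The term $R$ collects the Taylor remainders.

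To bound $R$, let $B_{mn}$ be the maximum of $|D_m''|$ between $i\omega_n$ and $i\omega_{n-1}$ on the sheet containing $i\omega_n$. The spectral representation gives $|\G_m(i\omega_n)|\leq1/|\omega_n|$, and hence
\begin{align}
 |R| \leq \frac{T}{2}\sum_{m,n}\frac{B_{mn}}{|2n+1|}.
\end{align}
For $\pi T\leq\mu/2$, we rotate the energy integral in $D_m''$ by $\pi/4$ away from the half plane containing $i\omega_n$. This shows that $B_{mn}$ is bounded independently of $T$ and decays as $|\omega_n|^{-3}$. Therefore $R=O[T\ln(\mu/T)]$ uniformly in the detunings, and thus for any $T/\TK$, where $\TK$ is the Kondo temperature. For $\ell=1$ and $2M\mu\leq\Lambda^2$, the same rotation gives $B_{mn}\leq\mathrm{const}\times\gamma_m(\mu)\mu^{-3/2}|\mu+i\omega_n|^{-1/2}$, so that $R$ is at most of order $\gamma_m(\mu)T\mu^{-2}\ln(\mu/T)$.

From here on we consider a narrow resonance, for which $T$, the width, and the distance of the molecular levels from the Fermi surface are all small compared with $\mu$. This is the usual wide-band limit. The width is constant, and the smooth real part of $D_m$ is absorbed into the molecular energy $\eps_m$ and the normalization of $d_m$. Both $\alpha$ and $R$ then vanish. The kernel becomes $\Delta_m(\tau)=-\gamma_mT/\sin(\pi T\tau)$, and $Z$ depends on $\mu_m$ only through $\eps_m-\mu_m$. Equation~(\ref{eq:shift}) is now a trigonometric identity. It holds for each configuration of times and is unaffected by the customary short-time cutoff~\cite{Haldane:1978}.

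Each configuration in Eq.~(\ref{eq:Z}) consists of disjoint intervals of imaginary time during which a molecule is present. Let $x_m\in[0,1]$ be the fraction of time spent in orbital $m$. The weight of the configuration is $\prod_me^{-\beta(\eps_m-\mu_m)x_m}$ times one Cauchy determinant per orbital. A Cauchy determinant does not vanish for distinct times, and the weight is positive when all intervals are short, so it is positive throughout. The configurations thus form a probability distribution, and Eq.~(\ref{eq:sum-rule}) states that $w_m=\<e^{2\pi ix_m}\>$. We arrive at
\begin{align}\label{eq:friedel}
 \Gp = \frac1h\sum_m\<\sin^2\pi x_m\>.
\end{align}
Friedel's formula therefore survives at all temperatures, provided that the phase shift is allowed to fluctuate.

The distribution of $x_m$ is an equilibrium property, because its Laplace transform is $Z$ as a function of the real energy $\eps_m$. Its mean is $\<n_m\>$, and its variance is $T\chi_m$ with $\chi_m=-\partial\<n_m\>/\partial\eps_m$. Whenever $T\chi_m\to0$, we recover the zero-temperature rule.

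These two moments already constrain the conductance. We have $\sin^2\pi x=\cos^2(\pi\sqrt{q})$ with $q=(x-\frac12)^2$, and this function is convex on $0\leq q\leq\frac14$ because its derivative $-\pi\sin(2\pi\sqrt{q})/(2\sqrt{q})$ increases. Jensen's inequality and the chord then give
\begin{align}
 \sum_m\cos^2(\pi\sqrt{q_m}) \leq h\Gp \leq \sum_m(1-4q_m)
\end{align}
with $q_m=T\chi_m+(\<n_m\>-\frac12)^2$.

We next compare $\Gp$ with the steady-state conductance. In terms of the transmission $\mathcal{T}=\sum_m(1-\Re S_m)/2$, the latter is $hG=\int\!d\eps\,[-f'(\eps)]\mathcal{T}(\eps)$, where $f$ is the Fermi function~\cite{Meir:1992}. Poisson's formula gives instead $h\Gp=\int\!d\eps\,L(\eps)\mathcal{T}(\eps)$ with $L(\eps)=T/(\eps^2+\pi^2T^2)$. The two conductances are thus averages of the same function over thermal windows of comparable width. We now show that
\begin{align}\label{eq:dc-bound}
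 |G-\Gp| \leq \frac1{2h}\left(\frac{\pi^2}{4}-1\right)\sum_m(1-|w_m|).
\end{align}

Unitarity implies $|S_m(z)|\leq1$ in the upper half plane. The function $p(z)=1-e^{-i\arg w_m}S_m(z)$ is therefore bounded, has a nonnegative real part, and equals $1-|w_m|$ at $z=i\pi T$. The Schwarz formula reads
\begin{align}
 p(z) = \frac{i}{\pi}\int\!d\eps\left[\frac1{z-\eps}
 +\frac{\eps}{\eps^2+\pi^2T^2}\right]\Re p(\eps),
\end{align}
and in particular $\int\!d\eps\,L\,\Re p=1-|w_m|$. Averaging it over real $z$ with the weight $-f'$, we obtain
\begin{align}\label{eq:schwarz}
 &\int\!d\eps\,(-f')\,p - p(i\pi T) \notag\\
 &= \int\!d\eps\,L\,\Re p\times2(1-\zeta)\left[\zeta\psi_1(\zeta)-1\right],
\end{align}
where $\zeta=\frac12+i\eps/(2\pi T)$ and $\psi_1$ is the trigamma function.

Since $|1-\zeta|=|\zeta|$, the last factor has modulus $2|\zeta^2\psi_1(\zeta)-\zeta|$. We use $\psi_1(\zeta)=\int_0^\infty\!du\,b(u)e^{-\zeta u}$ with $b(u)=u/(1-e^{-u})$ and integrate by parts twice to find
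\begin{align}
 \zeta^2\psi_1(\zeta)-\zeta = \frac12+\int_0^\infty\!du\,b''(u)e^{-\zeta u}.
\end{align}
Because $b''>0$, the modulus is largest at $\zeta=\frac12$, where it equals $\pi^2/8-1/2$. Equation~(\ref{eq:schwarz}) then gives $|\int\!d\eps\,(-f')S_m-w_m|\leq(\pi^2/4-1)(1-|w_m|)$, which proves Eq.~(\ref{eq:dc-bound}). The constant cannot be lowered, since it is approached by a single level at the Fermi surface with $\gamma\ll T$.

We finally turn to the Kondo limit, where a molecule is always present and the system is described by the Coqblin-Schrieffer model~\cite{Coqblin:1969}. We write $\eps_m=\bar\eps+2\pi T\nu_m$ with $\sum_m\nu_m=0$. Up to a constant factor, $Z$ becomes $e^{-\beta\bar\eps}\ZK(\nu)$ with a universal function $\ZK$ that also depends on $T/\TK$. Since $x_m$ is bounded, convergence to this limit at real energies implies convergence at complex energies. The shift $\eps_m\to\eps_m-2\pi iT$ then gives
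\begin{align}\label{eq:kondo}
 \Gp = \frac1{2h}\sum_m\left[1-\Re\!\left(e^{2\pi i/N}
 \frac{\ZK(\nu+\nu^{(m)})}{\ZK(\nu)}\right)\right],
\end{align}
where $\nu^{(m)}_a=-i(\delta_{am}-1/N)$. This formula holds for arbitrary level splittings, and so includes the breaking of SU(3) to SU(2) considered in Ref.~\cite{Nishida:2016}.

The function $\ZK$ was obtained by Bazhanov, Lukyanov, and Tsvelik from the integrability of the model~\cite{Bazhanov:2003}. We quote their result without rederiving it, and nothing above depends on it. Consider
\begin{align}\label{eq:ode}
 \left[\prod_{a=1}^N(-i\partial_v+\nu_a)-e^{N\vartheta}ve^v\right]\Psi = 0.
\end{align}
For $\Im\vartheta=\pi/2$, let $\Psi_0(v,\vartheta)$ be the solution that behaves as $[-iP(v)]^{-(N-1)/2}\exp[i\int_0^v\!du\,P(u)]$ at $v\to+\infty$, where $P(v)=e^\vartheta(ve^v)^{1/N}$. Its continuations $\Psi_j=\Psi_0(v,\vartheta+2\pi ij/N)$ obey
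\begin{align}\label{eq:stokes}
 \Psi_N = \sum_{j=0}^{N-1}(-1)^{N-j-1}Z_j(\vartheta+i\pi j/N)\,\Psi_j.
\end{align}
Up to a factor independent of $\nu$, $\ZK$ is $Z_1(\vartheta)$ at $e^\vartheta=\TK/[2N^{1/N}\Gamma(1/N)T]$. Here $\TK$ is normalized by the low-temperature specific heat $\pi(N-1)T/(3\TK)$. Equations~(\ref{eq:kondo})--(\ref{eq:stokes}) determine the pulsed conductance at every $T/\TK$ from one linear differential equation, with no fitting parameter.

Explicit forms follow in both limits of the SU($N$) symmetric case $\nu=0$, where all $w_m$ equal a common $w$. For $t=T/\TK\ll1$, the WKB expansion at fixed $\nu$ is~\cite{Bazhanov:2003}
\begin{align}
 \ln\ZK &\simeq \frac{\mathrm{const}}{T}+\sum_{k\notin N\mathbb{Z}}b_kI_k(\nu)\,t^k, \notag\\
 b_k &= \frac{2\pi}{N}\frac{k^{k/N}[2\Gamma(1/N)]^k}{\Gamma(1+k/N)}.
\end{align}
In terms of the elementary symmetric polynomials $\sigma_k(\nu)$, and omitting constants, the first coefficients are
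\begin{align}
 I_1 &= -\sigma_2, \qquad I_2 = -\sigma_3, \notag\\
 I_3 &= -\sigma_4+\frac{N-3}{2N}\sigma_2^2-\frac{N-3}{8N}\sigma_2, \notag\\
 I_4 &= -\sigma_5+\frac{N-4}{N}\sigma_2\sigma_3-\frac{N-4}{3N}\sigma_3.
\end{align}

At our complex point, $\prod_a(1+u\nu_a^{(m)})=(1+iu/N)^N-iu(1+iu/N)^{N-1}$, so that $\sigma_k=(1-k)\binom{N}{k}(i/N)^k$. Substitution gives
\begin{align}\label{eq:low-T}
 \ln w = \frac{2\pi i}{N}+\sum_{k=1}^4b_kc_kt^k\prod_{j=1}^k\left(1-\frac{j}{N}\right)+O(t^5)
\end{align}
with $c_1=-1/2$, $c_2=-i/3$, $c_3=3/16$, and $c_4=4i/45$. For the $p$-wave resonance with $N=3$, the third and fourth orders vanish and
\begin{align}
 h\Gp = \frac32\left[1-e^{-4\pi t/3}\cos\!\left(\frac{2\pi}{3}-\kappa t^2\right)\right]+O(t^5),
\end{align}
where $\kappa=16\pi^{3/2}\Gamma(1/3)/[27\,\Gamma(5/6)]\approx7.83$. For a twofold degeneracy, the result is simply
\begin{align}
 h\Gp = 1+e^{-\pi t}+O(t^5).
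\end{align}
Unlike $G$, the pulsed conductance approaches its limit linearly in $T$, because the window $L(\eps)$ has long tails.

Equation~(\ref{eq:low-T}) can be tested against two calculations of the scattering amplitude that do not use the sum rule. First, Fermi-liquid theory gives the phase shift $\pi/N+\alpha_1\eps/\TK+\alpha_2(\eps^2-\pi^2T^2/3)/\TK^2$~\cite{Mora:2009}. Its inelastic correction is proportional to $\eps^2+\pi^2T^2$ and vanishes at $\eps=i\pi T$. Matching the first two orders of Eq.~(\ref{eq:low-T}), we find $\alpha_1=(N-1)/N$ and
\begin{align}
 \frac{\alpha_2}{\alpha_1^2} = \frac{N-2}{N-1}\,
 \frac{\Gamma(1/N)}{\sqrt\pi\,\Gamma(\frac12+\frac1N)},
\end{align}
in agreement with Eq.~(7) of Ref.~\cite{Mora:2009}.

Second, for $N\to\infty$ the impurity acts as a narrow level of energy $\lambda$ and width $\gamma_*$~\cite{Read:1983}. For $T\ll\lambda$, these are fixed by $\int\!d\eps\,(-f')\ln(\lambda-\eps)=\ln(\pi\TK/N)$ and $\int\!d\eps\,(-f')\gamma_*/(\lambda-\eps)=\pi/N$. The Sommerfeld expansion of $\ln S(i\pi T)=2i\gamma_*/(\lambda-i\pi T)$ in $y=Nt$ is
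\begin{align}
 \frac{2\pi i}{N}\left(1+iy-\frac43y^2-\frac{3i}{2}y^3+\frac{64}{45}y^4+\cdots\right),
\end{align}
which reproduces all four coefficients $c_k$.

In the opposite limit $t\gg1$, it is simplest to use the second line of Eq.~(\ref{eq:sum-rule}). To second order in the dimensionless exchange coupling $J$, the amplitude is independent of energy and equals $1-2\pi^2J^2(1-N^{-2})$. Inserting the running coupling $J=1/(N\ln t)$ gives
\begin{align}
 h\Gp \simeq \frac{\pi^2(N^2-1)}{N^3\ln^2(T/\TK)}.
\end{align}
This is the same leading logarithm as in $G$. The exact function (\ref{eq:kondo}) thus connects the logarithmic growth proposed as the Kondo signature in Ref.~\cite{Nishida:2016} to the plateau $N\sin^2(\pi/N)/h$.

\section{Concluding remarks}
We derived a Friedel sum rule at finite temperature and showed that a pulsed spin-space transport experiment measures it directly. For a narrow resonance, the pulsed conductance is fixed exactly by equilibrium thermodynamics in the atomic, resonant, and molecular regimes alike. In the Kondo limit, this provides an exact universal curve where only approximate or numerical ones were available. Since the occupations $\<n_m\>$ are measurable as functions of the molecular energies, the sum rule can also be tested without any theoretical input, both with atoms and with symmetrically coupled quantum dots.

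The exact statement concerns the rate $s=2\pi T$. The steady-state conductance is bounded by Eq.~(\ref{eq:dc-bound}) but is not determined. Repeating the shift of $\mu_m$ produces multiparticle correlators rather than one-particle amplitudes at higher frequencies, so that a closed formula for $G$ would require a further idea. It will also be interesting to see how the sum rule is modified for overscreened impurities, whose individual channels are not separately conserved.

\begin{thebibliography}{99}

\bibitem{Andrei:1983}
N.~Andrei, K.~Furuya, and J.~H.~Lowenstein,
``Solution of the Kondo problem,''
Rev.\ Mod.\ Phys.\ {\bf 55}, 331 (1983).

\bibitem{Tsvelick:1983}
A.~M.~Tsvelick and P.~B.~Wiegmann,
``Exact results in the theory of magnetic alloys,''
Adv.\ Phys.\ {\bf 32}, 453 (1983).

\bibitem{Bazhanov:2003}
V.~V.~Bazhanov, S.~L.~Lukyanov, and A.~M.~Tsvelik,
``Analytical results for the Coqblin-Schrieffer model with generalized magnetic fields,''
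Phys.\ Rev.\ B {\bf 68}, 094427 (2003); arXiv:cond-mat/0305237.

\bibitem{Friedel:1952}
J.~Friedel,
``The distribution of electrons round impurities in monovalent metals,''
Philos.\ Mag.\ {\bf 43}, 153 (1952).

\bibitem{Langreth:1966}
D.~C.~Langreth,
``Friedel sum rule for Anderson's model of localized impurity states,''
Phys.\ Rev.\ {\bf 150}, 516 (1966).

\bibitem{Mora:2009}
C.~Mora, P.~Vitushinsky, X.~Leyronas, A.~A.~Clerk, and K.~Le~Hur,
``Theory of nonequilibrium transport in the SU($N$) Kondo regime,''
Phys.\ Rev.\ B {\bf 80}, 155322 (2009); arXiv:0906.2791.

\bibitem{Costi:1994}
T.~A.~Costi, A.~C.~Hewson, and V.~Zlati\'c,
``Transport coefficients of the Anderson model via the numerical renormalization group,''
J.\ Phys.\ Condens.\ Matter {\bf 6}, 2519 (1994).

\bibitem{Paris:2026}
N.~Paris, O.~Bouverot-Dupuis, and C.~Mora,
``Monte Carlo solution of the Kondo model,''
arXiv:2607.07797.

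\bibitem{Konik:2002}
R.~M.~Konik, H.~Saleur, and A.~W.~W.~Ludwig,
``Transport in quantum dots from the integrability of the Anderson model,''
Phys.\ Rev.\ B {\bf 66}, 125304 (2002).

\bibitem{Knap:2012}
M.~Knap, A.~Shashi, Y.~Nishida, A.~Imambekov, D.~A.~Abanin, and E.~Demler,
``Time-dependent impurity in ultracold fermions: Orthogonality catastrophe and beyond,''
Phys.\ Rev.\ X {\bf 2}, 041020 (2012).

\bibitem{Nishida:2013}
Y.~Nishida,
``SU(3) orbital Kondo effect with ultracold atoms,''
Phys.\ Rev.\ Lett.\ {\bf 111}, 135301 (2013).

\bibitem{Nishida:2016}
Y.~Nishida,
``Transport measurement of the orbital Kondo effect with ultracold atoms,''
Phys.\ Rev.\ A {\bf 93}, 011606(R) (2016); arXiv:1508.07098.

\bibitem{You:2019}
J.-S.~You, R.~Schmidt, D.~A.~Ivanov, M.~Knap, and E.~Demler,
``Atomtronics with a spin: Statistics of spin transport and nonequilibrium orthogonality catastrophe in cold quantum gases,''
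Phys.\ Rev.\ B {\bf 99}, 214505 (2019).

\bibitem{Nakada:2020}
S.~Nakada, S.~Uchino, and Y.~Nishida,
``Simulating quantum transport with ultracold atoms and interaction effects,''
Phys.\ Rev.\ A {\bf 102}, 031302(R) (2020).

\bibitem{Ono:2021}
K.~Ono, T.~Higomoto, Y.~Saito, S.~Uchino, Y.~Nishida, and Y.~Takahashi,
``Observation of spin-space quantum transport induced by an atomic quantum point contact,''
Nat.\ Commun.\ {\bf 12}, 6724 (2021).

\bibitem{Affleck:1993}
I.~Affleck and A.~W.~W.~Ludwig,
``Exact conformal-field-theory results on the multichannel Kondo effect: Single-fermion Green's function, self-energy, and resistivity,''
Phys.\ Rev.\ B {\bf 48}, 7297 (1993).

\bibitem{Gaiotto:2021}
D.~Gaiotto, J.~H.~Lee, and J.~Wu,
``Integrable Kondo problems,''
arXiv:2003.06694.

\bibitem{Fendley:1996}
P.~Fendley, F.~Lesage, and H.~Saleur,
``A unified framework for the Kondo problem and for an impurity in a Luttinger liquid,''
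J.\ Stat.\ Phys.\ {\bf 85}, 211 (1996).

\bibitem{Skorik:1998}
S.~Skorik,
``Exact non-equilibrium current from the partition function for impurity transport problems,''
arXiv:cond-mat/9707307.

\bibitem{Chubukov:2012}
A.~V.~Chubukov and D.~L.~Maslov,
``First-Matsubara-frequency rule in a Fermi liquid. I. Fermionic self-energy,''
Phys.\ Rev.\ B {\bf 86}, 155136 (2012).

\bibitem{Shastry:2025}
B.~S.~Shastry,
``Partition function zeros of quantum many-body systems,''
arXiv:2504.01880.

\bibitem{Haldane:1978}
F.~D.~M.~Haldane,
``Theory of the atomic limit of the Anderson model. I. Perturbation expansions re-examined,''
J.\ Phys.\ C {\bf 11}, 5015 (1978).

\bibitem{Werner:2006}
P.~Werner, A.~Comanac, L.~de'~Medici, M.~Troyer, and A.~J.~Millis,
``Continuous-time solver for quantum impurity models,''
Phys.\ Rev.\ Lett.\ {\bf 97}, 076405 (2006).

\bibitem{Sindel:2005}
M.~Sindel, W.~Hofstetter, J.~von~Delft, and M.~Kindermann,
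``Frequency-dependent transport through a quantum dot in the Kondo regime,''
Phys.\ Rev.\ Lett.\ {\bf 94}, 196602 (2005).

\bibitem{Meir:1992}
Y.~Meir and N.~S.~Wingreen,
``Landauer formula for the current through an interacting electron region,''
Phys.\ Rev.\ Lett.\ {\bf 68}, 2512 (1992).

\bibitem{Coqblin:1969}
B.~Coqblin and J.~R.~Schrieffer,
``Exchange interaction in alloys with cerium impurities,''
Phys.\ Rev.\ {\bf 185}, 847 (1969).

\bibitem{Read:1983}
N.~Read and D.~M.~Newns,
``On the solution of the Coqblin-Schrieffer Hamiltonian by the large-$N$ expansion technique,''
J.\ Phys.\ C {\bf 16}, 3273 (1983).

\end{thebibliography}
\end{document}
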